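\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\That}{\hat{\mathcal{T}}_n^{\delta,d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\suf}{\operatorname{suf}}

\begin{document}

\title[A short proof for empirical context trees]
{A short proof of the exponential bound for empirical unbounded context trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exponential bound of Galves and Leonardi for the
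algorithm Context, for trees of finite or infinite height. It uses one coupling,
stopped at its first disagreement, and the Azuma--Hoeffding inequality. Two
constants in the original statement are incorrect in general, as we show by
examples. We prove the bound with corrected constants, and we identify the
threshold above which the algorithm ceases to be consistent.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof that a version of the algorithm Context
recovers any fixed number of levels of a context tree with exponentially small
probability of error. The tree may be unbounded, and strong consistency follows.

In a chain with variable memory, the law of the next symbol is determined by a
suffix of the past, called a \emph{context}, whose length varies from one past to
another. The contexts are the leaves of a tree. Rissanen \cite{Ris} proposed
these models together with the algorithm Context, which estimates the tree by
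discarding the branches that have little effect on the empirical transition
probabilities. Consistency was studied by Rissanen and by B\"uhlmann and Wyner
\cite{BW} for bounded trees, and by Ferrari and Wyner \cite{FW} for unbounded
ones. Csisz\'ar and Talata \cite{CT} treated unbounded trees by penalized
likelihood.

The exponential bound for unbounded trees is due to Galves and Leonardi
\cite[Theorem~2.9]{GL}. They derive a mixing lemma from the loss of memory
estimate of Comets, Fern\'andez and Ferrari \cite{CFF}, insert it in a moment
inequality of Dedecker and Doukhan \cite{DD}, and pass from moments to tails as in
Dedecker and Prieur \cite{DP}. They then control the numerator and the denominator
of each empirical transition probability, and bound overestimation and
underestimation separately. Garivier and Leonardi \cite{GaL} later removed the
mixing hypothesis from the overestimation bound for likelihood based estimators,
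but still use inequalities for weakly dependent processes for underestimation.
Chazottes, Gallo and Takahashi \cite{CGT} proved Gaussian concentration for chains
of unbounded memory by estimating a coupling matrix. Applied to the number of
occurrences of a string, their inequality loses in the exponent the squares of the
length of the string and of the dependence constant. The bound of \cite{GL} calls
for first powers.

The proof below works with finite strings only. It needs no mixing rate, moment
inequality or coupling matrix. We consider the largest effect $V$ that the
beginning of the sample can have on the expected remainder of a sum. Coupling two
continuations up to their first disagreement gives a linear inequality for $V$.
Revealing the sample in blocks, whose length is the resulting bound on $V$, then
gives concentration with the required first powers. Finally, clearing the
denominator of an empirical transition probability leaves a single sum, and one
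event excludes both kinds of error.

The ingredients have known origins. Restarting a maximal coupling at a
disagreement is the renewal idea of Bressaud, Fern\'andez and Galves \cite{BFG}.
Martingale increments are bounded by coupling in \cite{CCKR,CGT}, and through
expected future sums in Glynn and Ormoneit \cite{GO}. Blocks of the order of the
mixing time are used for Markov chains by Paulin \cite{Pau}, building on work of
Marton. What we add is the short way of combining them.

The theorem of \cite{GL} cannot be proved exactly as printed, because it is false
in that form. Its range of thresholds can be too wide, and its constant in the
exponent can be too large. We keep its assumptions on the chain and the form of
its bound, and correct these two constants. Our bound implies the printed one
whenever the printed range of thresholds and the estimate \cite[(3.5)]{GL}, from
which the printed constant is computed, are valid.

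Section~\ref{sec:def} contains the notation and the statements.
Section~\ref{sec:exp} proves the exponential inequalities, and
Section~\ref{sec:main} deduces the results on the estimated tree. The comparison
with \cite{GL} and the counterexamples are in Section~\ref{sec:final}, which the
proof does not use.

\section{Definitions and results}\label{sec:def}

Let $A$ be a finite alphabet with $|A|\ge2$. The length of a string $w$ over $A$
is $\ell(w)$. We write $u\preceq w$ if $w$ ends with $u$, and then call $u$ a
\emph{suffix} of $w$ and $w$ an \emph{extension} of $u$. If also $u\ne w$, we
write $u\prec w$ and call the suffix or extension \emph{proper}. Deleting the
first symbol of a nonempty string $w$ gives $\suf(w)$. The \emph{siblings} of $w$
are the strings $a\suf(w)$, $a\in A$; they include $w$.

A \emph{tree} is a set $\TT$ of nonempty finite strings, none of which is a proper
suffix of another. Its \emph{nodes} are the suffixes of its elements, and its
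\emph{internal nodes} are their proper suffixes. For $K\ge1$, the truncated tree
$\TT|_K$ consists of the elements of length at most $K$ and the internal nodes of
length $K$. It is determined by the nodes of length at most $K$, being the set of
those that are maximal for $\preceq$.

For a stationary chain $(X_i)_{i\in\Z}$ on $A$, put $X_i^j=(X_i,\dots,X_j)$,
$p(w)=\P(X_1^{\ell(w)}=w)$ and $p(a|w)=p(wa)/p(w)$. The empty string has
probability one. Throughout, the chain is \emph{compatible} with a probabilistic
context tree $(\TT,p)$. That is, almost surely the past $X_{-\infty}^{-1}$ ends
with some $w\in\TT$, the conditional law of $X_0$ given this past is $p(\cdot|w)$,
and no proper suffix of $w$ determines that law. The elements of $\TT$ are the
\emph{contexts}.

For $k\ge0$ let
\[
\alpha_k=\min_u\;\sum_{a\in A}\;\inf_{w\in\TT,\,w\succ u}p(a|w),
\]
where $u$ runs over the internal nodes of length $k$, and let $\alpha_k=1$ if
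there are none. We make the two assumptions of \cite{GL}.

\begin{assumption}[Non-nullness]\label{ass1}
For every $a\in A$, $\inf_{w\in\TT}p(a|w)>0$.
\end{assumption}

\begin{assumption}[Summability]\label{ass2}
The sum $\alpha=\sum_{k\ge0}(1-\alpha_k)$ is finite.
\end{assumption}

By non-nullness every string has positive probability. Hence every string either
is an internal node or ends with a context. Put
\[
\epsilon_d=\min_{\ell(w)\le d}p(w),\qquad \beta=\prod_{k\ge0}\alpha_k .
\]
Since $0<\alpha_0\le\alpha_k\le1$ and $-\log x\le(1-x)/x$, we have
$\beta\ge e^{-\alpha/\alpha_0}>0$.

Let $N_n(w)$ be the number of occurrences of $w$ in the sample $X_0^{n-1}$, and
set
\[
N_n(w\cdot)=\sum_{b\in A}N_n(wb),\qquad
\hat p_n(a|w)=\frac{N_n(wa)+1}{N_n(w\cdot)+|A|}.
\]
For nonempty $w$, the empirical and the true effect of its first symbol are
\[
\Delta_n(w)=\max_{a\in A}|\hat p_n(a|w)-\hat p_n(a|\suf(w))|,\qquad
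\Delta(w)=\max_{a\in A}|p(a|w)-p(a|\suf(w))|.
\]

\begin{definition}[{\cite[Definition~2.8]{GL}}]\label{def:est}
For $\delta>0$ and $d<n$, the estimated tree $\That$ is the set of strings $w$
with $1\le\ell(w)\le d$ such that
\begin{enumerate}
\item[(i)] $N_n(aw\cdot)>0$ for some $a\in A$;
\item[(ii)] $\Delta_n(a\suf(w))>\delta$ for some $a\in A$;
\item[(iii)] $\Delta_n(v)\le\delta$ for all $v\succ w$ with $\ell(v)\le d$ and
$N_n(v\cdot)\ge1$.
\end{enumerate}
\end{definition}

The formula in \cite{GL} can also be read as requiring the same symbol in (i) and
(ii). We treat that reading at the end of Section~\ref{sec:final}.

Given $K$ and $d$, define
\begin{equation}\label{eq:D}
D=\min_{w\in\TT|_K}\;\max_{v\succeq w,\ \ell(v)\le d}\;\max_{a\in A}\,
\Delta(a\suf(v)),
\end{equation}
an empty maximum being $0$. A min--max condition of this kind also appears in
\cite{GaL}. Our main result is the following bound.

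\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass1} and \ref{ass2} hold. Let $K,d\ge1$ and
$0<\delta<D$. For every
\[
n>\frac{2(|A|+1)}{\min(\delta,D-\delta)\,\epsilon_d}+d
\]
we have
\[
\P\bigl(\That|_K\ne\TT|_K\bigr)\le
4|A|^{d+1}\exp\Biggl[-(n-d)\,
\frac{\bigl[\min(\frac\delta2,\frac{D-\delta}2)-\frac{|A|+1}{(n-d)\epsilon_d}\bigr]^2
\epsilon_d^2\,\beta}{4(d+1)}\Biggr].
\]
\end{theorem}

Strong consistency follows, and $D$ cannot be replaced by a larger number.

\begin{corollary}\label{cor:main}
Under the same assumptions on the chain, if $0<\delta<D$, then almost surely
$\That|_K=\TT|_K$ for all large $n$. If $\delta>D$, then almost surely
$\That|_K\ne\TT|_K$ for all large $n$.
\end{corollary}

\section{Exponential inequalities for empirical probabilities}\label{sec:exp}

Theorem~\ref{thm:main} rests on an inequality for sums over a sliding window.

\begin{theorem}\label{thm:sum}
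Let $1\le m\le n$ and $M=n-m+1$. Let $f$ be a function on $A^m$ with values in an
interval of length $c>0$, and let $S=\sum_{i=0}^{M-1}f(X_i^{i+m-1})$. For every
$s>0$,
\[
\P(S-\E S\ge s)\le\exp\Bigl[-\frac{\beta s^2}{2c^2mM}\Bigr].
\]
\end{theorem}

We apply it to the transition probabilities with the denominator cleared.

\begin{corollary}\label{cor:ratio}
Let $\ell(w)\le d$, $a\in A$, $0<t\le\frac14$ and
$n>\frac{|A|+1}{t\epsilon_d}+d$. The inequality
\begin{equation}\label{eq:good}
|N_n(wa)-p(a|w)N_n(w\cdot)|+|A|+1<t\,N_n(w\cdot)
\end{equation}
fails with probability at most
\[
2\exp\Biggl[-(n-d)\,
\frac{\bigl[t-\frac{|A|+1}{(n-d)\epsilon_d}\bigr]^2\epsilon_d^2\,\beta}{4(d+1)}\Biggr].
\]
\end{corollary}

In proving Theorem~\ref{thm:sum} we may shift and rescale $f$ so that
$0\le f\le1$ and $c=1$. A \emph{window} of a string is a stretch of $m$
consecutive symbols. For $\ell(x)\le n$, let $F(x)$ be the sum of $f$ over the
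windows of $x$, and define $H(x)$ by
\[
\E\bigl(S\mid X_0^{\ell(x)-1}=x\bigr)=F(x)+H(x).
\]
Thus $H(x)$ is the expected contribution of the windows not yet completed. It
vanishes when $\ell(x)=n$.

\begin{lemma}\label{lem:H}
If $\ell(x)=\ell(y)\le n$, then $H(x)-H(y)\le m/\beta-1$.
\end{lemma}

\begin{proof}
If two strings $z,z'$ have a common suffix $u$ of length $k$, then
\begin{equation}\label{eq:overlap}
\sum_{a\in A}\min\{p(a|z),p(a|z')\}\ge\alpha_k .
\end{equation}
Indeed, if $u$ ends with a context the two laws are equal. Otherwise $u$ is an
internal node, and both are averages of the laws $p(\cdot|w)$ with $w\in\TT$,
$w\succ u$.

Let $V\ge0$ be the largest of the finitely many differences in the statement, and
let $x,y$ attain it. Append symbols to $x$ and $y$, one to each at a time, using a
maximal coupling of the transition probabilities given the two current strings.
Stop as soon as two different symbols have been appended or the length is $n$. Call
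the final strings $x',y'$, and let $B$ be the event that different symbols were
appended. By \eqref{eq:overlap}, after $k$ agreements the next symbols agree with
probability at least $\alpha_k$. Hence $\P(B)\le1-\beta$.

Along each of the two growing strings $F+H$ is a martingale. By optional stopping,
\[
V=\E\bigl[(F(x')-F(x))-(F(y')-F(y))\bigr]+\E\bigl[H(x')-H(y')\bigr].
\]
The new windows of $x'$ and $y'$ coincide, except for at most $m-1$ that begin
inside $x$ and $y$ and, on $B$, the last one. So the first term is at most
$m-1+\P(B)$. The difference $H(x')-H(y')$ is at most $V$ on $B$, and is zero off
$B$, where both strings have length $n$. Therefore
\[
V\le m-1+(1-\beta)(1+V),
\]
that is, $\beta(1+V)\le m$.
\end{proof}

Recall the Azuma--Hoeffding inequality \cite{Hoe,McD}. If $Z_0,\dots,Z_J$ is a
martingale and, given the past at time $j-1$, the variable $Z_j$ lies in an
interval of deterministic length $c_j$, then
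$\P(Z_J-Z_0\ge s)\le\exp(-2s^2/\sum_jc_j^2)$ for $s>0$.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $L=\lfloor m/\beta\rfloor$. Divide the $M$ windows of the sample into
consecutive blocks of sizes $L_1=\dots=L_{J-1}=L$ and $1\le L_J\le L$. Let $W_j$ be
the sample up to the end of the last window of block $j$. Then $Z_0=\E S$ and
\[
Z_j=\E(S\mid W_j)=F(W_j)+H(W_j),\qquad 1\le j\le J,
\]
form a martingale with $Z_J=S$. Given the earlier blocks, $F(W_j)$ lies in an
interval of length $L_j$. By Lemma~\ref{lem:H}, $H(W_j)$ lies in an interval of
length $L$, and $H(W_J)=0$. So the Azuma--Hoeffding inequality applies with
$c_j=2L_j$, and $\sum_jc_j^2\le4LM\le4mM/\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Take $m=\ell(w)+1\le d+1$, so that $M\ge n-d$. For $v\in A^{\ell(w)}$ and $b\in A$
put
\[
f_\pm(vb)=\Id\{v=w\}\,\bigl[\pm\bigl(\Id\{b=a\}-p(a|w)\bigr)-t\bigr].
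\]
Each of these two functions has values in an interval of length $c=1+t$, and
$2c^2\le4$. The corresponding sums are
\[
S_\pm=\pm\bigl(N_n(wa)-p(a|w)N_n(w\cdot)\bigr)-tN_n(w\cdot),
\qquad \E S_\pm=-Mt\,p(w).
\]
If \eqref{eq:good} fails, then for one of the two signs
\[
S_\pm-\E S_\pm\ge Mt\,p(w)-|A|-1\ge
M\epsilon_d\Bigl[t-\frac{|A|+1}{(n-d)\epsilon_d}\Bigr]>0 .
\]
Theorem~\ref{thm:sum} now gives the bound.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=\frac12\min(\delta,D-\delta)$, which is at most $\frac14$ because $D\le1$.
Let $G_n$ be the event that \eqref{eq:good} holds for all $a\in A$ and all $w$ with
$0\le\ell(w)\le d$. There are at most $2|A|^{d+1}$ such pairs, so by
Corollary~\ref{cor:ratio} the probability that $G_n$ fails is at most the stated
bound. We show that $\That|_K=\TT|_K$ on $G_n$.

Let $\ell(w)\le d$. By \eqref{eq:good},
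\[
|\hat p_n(a|w)-p(a|w)|
=\frac{\bigl|N_n(wa)-p(a|w)N_n(w\cdot)+1-|A|\,p(a|w)\bigr|}{N_n(w\cdot)+|A|}<t,
\]
and so $|\Delta_n(w)-\Delta(w)|<2t$ if $w$ is nonempty. Inequality \eqref{eq:good}
also gives $N_n(w\cdot)\ge2$. One of these occurrences is preceded by a symbol of
the sample, so the conditions on counts in Definition~\ref{def:est} all hold.

Call a nonempty string of length at most $d$ \emph{marked} if one of its siblings
has $\Delta_n>\delta$. The siblings of a proper extension of $w$ are again proper
extensions of $w$. Hence $\That$ is the set of marked strings with no marked proper
extension.

If $v$ is not a node of $\TT$, then $\suf(v)$ ends with a context, and all siblings
of $v$ have $\Delta=0$. As $2t\le\delta$, the string $v$ is not marked. So every
node of $\That$ is a node of $\TT$. Conversely, by \eqref{eq:D} and
$D-2t\ge\delta$, every $w\in\TT|_K$ has a marked extension, and a longest one
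belongs to $\That$. The two trees therefore have the same nodes of length at most
$K$, and so the same truncation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first assertion follows from Theorem~\ref{thm:main} and the Borel--Cantelli
lemma. In the same way Corollary~\ref{cor:ratio} gives $\Delta_n(v)\to\Delta(v)$
almost surely, for every $v$. Suppose that $\delta>D$, and let $w\in\TT|_K$ attain
the minimum in \eqref{eq:D}. For large $n$, no $v\succeq w$ with $\ell(v)\le d$
satisfies (ii) of Definition~\ref{def:est}. Then $w\notin\That|_K$.
\end{proof}

\section{Final remarks}\label{sec:final}

We now compare Theorem~\ref{thm:main} with the statement in \cite{GL}. Put
\[
\CC_k=\{u\in\TT|_k\colon\Delta(u)>0\},\qquad
D_k=\min_{u\in\CC_k}\Delta(u),\qquad
C=\frac{\alpha_0}{8e(\alpha+\alpha_0)}.
\]
The depth condition of \cite{GL} asks that every internal node of length at most
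$K$ have a proper extension in $\CC_k$ for some $k<d$. Under this condition,
\cite[Theorem~2.9]{GL} asserts Theorem~\ref{thm:main} with $D_d$ in place of $D$,
with $C/|A|^2$ in place of $\beta$, and with the larger prefactor
$4e^{1/e}|A|^{d+2}$. Our theorem therefore implies that assertion whenever
\[
D\ge D_d\qquad\text{and}\qquad\beta\ge C/|A|^2 .
\]
Neither condition can simply be dropped.

The first holds, for instance, if $d\ge K$ and $\CC_d=\TT|_d$. Whenever it fails,
Corollary~\ref{cor:main} shows that the printed statement is false for
$D<\delta<D_d$, whatever the positive constant in the exponent. So nothing is lost
by using $D$. The depth condition does not exclude this case.

\begin{example}
Let $A=\{0,1\}$ and $\TT=\{1,10,00\}$, with $p(1|1)=\frac12$, $p(1|10)=\frac34$ and
$p(1|00)=\frac14$. The stationary law of two consecutive symbols is uniform, so
$\Delta(0)=\Delta(1)=0$ and $\Delta(10)=\Delta(00)=\frac14$. For $K=1$ and $d=3$
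the depth condition holds and $D_3=\frac14$. But $w=1$ in \eqref{eq:D} gives $D=0$,
and the estimator eventually misses the context $1$.
\end{example}

The constant $C$ comes from the estimate
$\sum_{l\ge0}\rho_l\le1+2\alpha/\alpha_0$ of \cite[(3.5)]{GL}. There $\rho_l$ is
the probability of being at $0$ at time $l$ for the chain that starts at $0$ and
moves from $k$ to $k+1$ with probability $\alpha_k$, and to $0$ otherwise. Each
visit to $0$ is the last with probability $\beta$, so
$\sum_{l\ge0}\rho_l=1/\beta$. When the estimate is valid, it follows that
$\beta\ge4eC$, and our constant exceeds the printed one by a factor of at least
$4e|A|^2$. In general $1/\beta$ can be exponentially large in $\alpha$, and the
printed theorem itself can fail.

\begin{example}
Let $\theta$ be uniform on $\{\frac14,\frac34\}$ and, given $\theta$, let $(Y_i)$
be independent Bernoulli variables with mean $\theta$. Put
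$q(w)=\E(\theta\mid Y_1^{\ell(w)}=w)$. This number lies in $(\frac14,\frac34)$ and
is a strictly increasing function of the number of ones minus the number of zeros
in $w$. For $r\ge3$, let $(X_i)$ be the stationary Markov chain of order $r$ with
$p(1|w)=q(w)$ for $w\in\{0,1\}^r$. Strings of length at most $r+1$ have the same
probabilities for $X$ and for $Y$. Hence $\Delta(w)>0$ for $1\le\ell(w)\le r$, and
$\TT=\{0,1\}^r$.

Take $K=1$, $d=3$ and $\delta=D_3/2$. The depth condition holds, $D\ge D_3>0$, and
$D_3$ and $\epsilon_3$ do not depend on $r$. Also $\alpha_k\ge\frac12$ for $k<r$
and $\alpha_k=1$ for $k\ge r$, so $C\ge1/(8e(r+1))$. With $n=r^2$, the printed
bound tends to $0$ as $r\to\infty$.

The probability of error, however, tends to $1$. To see this, take
$X_0^{r-1}=Y_0^{r-1}$ and, for $i\ge r$, use independent uniform variables $U_i$ to
set
\[
X_i=\Id\{U_i\le q(X_{i-r}^{i-1})\},\qquad Y_i=\Id\{U_i\le\theta\}.
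\]
The first disagreement occurs at a given time with probability at most
$\E|q(Y_1^r)-\theta|$. The mean square error of the conditional expectation
$q(Y_1^r)$ is at most that of guessing $\theta$ by majority, which is at most
$e^{-r/8}$ by Hoeffding's inequality. So the two samples of length $n$ differ with
probability at most $ne^{-r/16}$, which tends to $0$. For the sample of $Y$, whose
law does not depend on $r$, every $\Delta_n(w)$ tends to $0$ almost surely, and the
estimated tree is eventually empty. This proves the claim.
\end{example}

The same argument works when $n$ is any fixed higher power of $r$. Thus $\beta$,
which is at least $e^{-\alpha/\alpha_0}$, cannot be replaced by a constant that
decays only polynomially in $1+\alpha/\alpha_0$.

Suppose finally that the same symbol is required in (i) and (ii) of
Definition~\ref{def:est}. On $G_n$ this can matter only for strings of length
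exactly $d$. If we include the strings of length $d+1$ in $G_n$, then (i) holds for
every symbol. Theorem~\ref{thm:main} follows with $d+1$ in place of $d$ in the
bound and in the condition on $n$, and Corollary~\ref{cor:main} is unchanged.

This shift is not needed for the comparison above if $\CC_d$ contains all siblings
of each of its strings of length $d$. Indeed, let $\delta<D_d\le D$ and run the
proof with $D_d$ in place of $D$. On $G_n$, a marked string of length $d$ has a
sibling in $\CC_d$, so all its siblings have $\Delta_n>\delta$, and the two
readings give the same tree. The condition holds if $\CC_d=\TT|_d$. It also holds
for every chain on two symbols, because $p(\cdot|u)$ is an average of
$p(\cdot|0u)$ and $p(\cdot|1u)$ with positive weights. In the remaining cases we
claim, for this reading, only the bound with $d+1$.

\end{document}
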